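# Second order approximations for slightly trimmed sums by splitting the sample in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Berry–Esseen theorem of Gribkova and Helmers for slightly trimmed sums. The error made in replacing a trimmed sum by a Winsorized sum is dominated by a subadditive function of the sample. After the sample is cut in two, the theorem follows from the classical Berry–Esseen inequality, with numerical constants and under weaker assumptions. A separate direct argument gives their Edgeworth expansions for regularly varying tails, normalized and Studentized, with no growth condition on the trimming numbers.

## 1. Introduction and main results

Let $X_1,\dots,X_n$ be independent random variables with distribution function $F$, left-continuous quantile function $Q=F^{-1}$ and order statistics $X_{1:n}\le\dots\le X_{n:n}$. For integers $1\le k<n-m<n$ put $\alpha=k/n$, $\beta=m/n$, $r=k\wedge m$, and
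$$T_n=\frac1n\sum_{i=k+1}^{n-m}X_{i:n},\qquad \mu=\int_\alpha^{1-\beta}Q(u)\,du .$$
Write $\xi_p=Q(p)$, and let $W_i=\xi_\alpha\vee(X_i\wedge\xi_{1-\beta})$ be the Winsorized observations. We assume $\sigma^2=\operatorname{Var}W_1>0$ and study
$$Y=\sqrt n\,(T_n-\mu)/\sigma .$$

The limit law of $T_n$ was found by Stigler [18] for fixed trimming percentages, and by Csörgő, Haeusler and Mason [7] and Griffin and Pruitt [14] for vanishing ones. Egorov and Nevzorov [8] obtained the rate $r^{-1/2}\ln r$. Gribkova and Helmers [GH] proved a general Berry–Esseen bound, their Theorem 1.1, which yields the optimal rate $r^{-1/2}$. Following [12], they establish two Bahadur–Kiefer representations, approximate $T_n$ by a $U$-statistic of degree two, and apply Friedrich's theorem [10]. We know of no later, shorter proof.

Our proof of their theorem uses none of these steps. The difference between $Y$ and the normalized Winsorized sum is at most $D_1+D_2$, where each $D_j$ depends on only one half of the sample. Given that half, the sum over the other half is unlikely to fall in any given short interval. So only the expectations of the $D_j$ matter, and these are found from a beta integral.

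Several ingredients are known. The Winsorization identity in Lemma 2.1 is from [GH] (see also [11]). Its remainder is the Vervaat process [19], treated in detail in [13]. Reducing a normal approximation to the probability that a sum lies in a random interval is the starting point of Chen and Shao [6], who continue with Stein's method and leave-one-out differences. Using part of a sample for smoothing is an old device (see, e.g., [15]). We have not found in the literature the combination of splitting with subadditivity used here.

Section 2 contains three short lemmas, and Section 3 deduces the results. Section 4 and the Appendix concern only the Edgeworth expansions and play no part in the Berry–Esseen theorem.

Throughout, $p$ ranges over the two trimming levels, and
$$(\tau_p,\kappa_p,\varepsilon_p)=(\alpha,k,-1)\ \text{ for }p=\alpha,\qquad (\tau_p,\kappa_p,\varepsilon_p)=(\beta,m,+1)\ \text{ for }p=1-\beta .$$
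Let $L=\mathbf E|W_1-\mathbf EW_1|^3/(\sigma^3\sqrt n)$, and let $\Phi$ and $\phi$ be the standard normal distribution function and density. Our main result holds for every $n$.

**Theorem 1.1.** *Suppose that for both values of $p$ the function $Q$ is Lipschitz with constant $K_p$ on an interval $I_p=[p-s_p/n,\ p+s_p/n]\subset(0,1)$. Then*
$$\sup_x|\mathbf P(Y\le x)-\Phi(x)|\le 4L+\frac{6}{\sigma\sqrt n}\sum_p\tau_pK_p+2\sum_p e^{-s_p^2/(5\kappa_p)} .\tag{1.1}$$
*Moreover, $L\le r^{-1/2}$.*

From now on $k$ and $m$ depend on $n$. As in [GH], we assume that $r\to\infty$, $\liminf\sigma>0$ and $\limsup\alpha<\liminf(1-\beta)$. Their smoothness condition reads as follows.

$[A_1]$. *The density $f$ exists and is positive at $Q(u)$, and $Q'(u)=1/f(Q(u))$, for all $u\in(0,1)$ in a neighbourhood of $[\liminf\alpha,\limsup\alpha]\cup[\liminf(1-\beta),\limsup(1-\beta)]$.*

For $B>0$ let $I_p(B)$ be the interval $I_p$ with $s_p=B\sqrt{\kappa_p\ln\kappa_p}$. For large $n$ it lies in the set described in $[A_1]$, and we may define
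$$\Psi_p(B)=\sup_{u\in I_p(B)}|Q'(u)-Q'(p)|,\qquad K_p(B)=\frac1{f(\xi_p)}+\Psi_p(B).$$

**Corollary 1.1.** *Assume $[A_1]$. Let $c>0$ and $B=\sqrt{5c}$. For all $n$ large enough that $\Psi_p(B)$ is defined,*
$$\sup_x|\mathbf P(Y\le x)-\Phi(x)|\le\frac1{\sqrt n}\Bigl(32\,\frac{\mathbf E|W_1|^3}{\sigma^3}+6\sum_p\frac{\tau_p}{\sigma f(\xi_p)}+6\sum_p\frac{\tau_p\Psi_p(B)}{\sigma}\Bigr)+2(k^{-c}+m^{-c}).$$

This contains Theorem 1.1 of [GH], whose bound is
$$A\,n^{-1/2}(\delta_{1,n}+\delta_{2,n}+\delta_{3,n}+\delta_{4,n})+C(k^{-c}+m^{-c}),$$
with $A,B,C$ depending only on $c$. Up to the numerical factors, our first two terms are their $\delta_{1,n}$ and $\delta_{2,n}$. Our third term is their $\delta_{4,n}=\sum_p\tau_p(\ln\kappa_p)\Psi_p(B)/\sigma$ without the logarithms. Their nonnegative term $\delta_{3,n}$ and their condition $[A_2]$ are not needed.

The next condition follows from $[A_2']$ and $[A_3']$ of [GH], which require $1/f(\xi_p)=O(\sigma\tau_p^{-3/2})$ and $\Psi_p(B)=O(1/(f(\xi_p)\ln\kappa_p))$.

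$[S]$. *For every $B>0$ and both $p$, $K_p(B)=O(\sigma\tau_p^{-3/2})$.*

**Corollary 1.2.** *Assume $[A_1]$.*

*(i) Under $[S]$, $\sup_x|\mathbf P(Y\le x)-\Phi(x)|=O(r^{-1/2})$.*

*(ii) If $\mathbf EX_1^2<\infty$, $\alpha\vee\beta\to0$ and $K_p(B)=O(|\xi_p|/\tau_p)$ for every $B$, the supremum is $o(r^{-1/2})$.*

These statements contain Theorems 1.2 and 1.3 of [GH].

We turn to the expansions. Let $\hat\sigma^2$ be the empirical variance, with divisor $n$, of the values $X_{k:n}\vee(X_i\wedge X_{n-m:n})$. Put $q=(Q-\mathbf EW_1)/\sigma$, $d_p=q'(p)$, and
$$\lambda_1=\frac{\mathbf E(W_1-\mathbf EW_1)^3}{\sigma^3},\qquad\lambda_2=\sum_p\varepsilon_p\tau_p^2q(p)^2d_p,\qquad b=\frac1{2\sqrt n}\sum_p\varepsilon_p\,p(1-p)d_p .$$
The expansions of [GH] are
$$G_n(x)=\Phi(x)-\phi(x)\Bigl(b+\frac{(\lambda_1+3\lambda_2)(x^2-1)}{6\sqrt n}\Bigr),$$
$$H_n(x)=\Phi(x)-\phi(x)\Bigl(b-\frac{(2x^2+1)\lambda_1+3(x^2+1)\lambda_2}{6\sqrt n}\Bigr).$$
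We use a condition of Cramér type.

$[C]$. *There is a constant $C$ such that, for all large $n$, some interval $J\subset(\alpha,1-\beta)$ satisfies $n|J|\ge r/C$ and $C^{-1}\le|J|^{3/2}q'\le C$ on $J$.*

**Theorem 1.2.** *Assume $[A_1]$, $[S]$ and $[C]$. Put $\omega=\max_p\tau_p^{3/2}\Psi_p(3)/\sigma$ and $\rho=r^{-3/4}(\ln r)^{5/4}+\omega\,r^{-1/2}\ln r$. Then*
$$\sup_x|\mathbf P(Y\le x)-G_n(x)|+\sup_x|\mathbf P(\sigma Y/\hat\sigma\le x)-H_n(x)|=O(\rho).\tag{1.2}$$

**Corollary 1.3.** *Assume $[A_1]$ and $\alpha\vee\beta\to0$. Let $f$ be regularly varying at $\pm\infty$ with index $-1-\gamma$, where $0<\gamma<2$. Suppose that $|f(x+y)-f(x)|=O(f(x)|y/x|)$ when $|x|\to\infty$ and $y=o(|x|)$. Then the left side of (1.2) is $O(r^{-3/4}(\ln r)^{5/4})$.*

This gives Theorems 1.5 and 1.7 of [GH] without their condition $[L]$, which asks that $r$ grow at least like a power of $n$. They conjectured in their Remark 1.2 that $[L]$ could be dropped.

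**Remark 1.1.** We do not reprove the general expansions in Theorems 1.4 and 1.6 of [GH]. They contain no assumption like $[C]$, and the Appendix shows that they fail as stated. All references are to the arXiv text; we have not compared it with the journal version.

## 2. A subadditive approximation

We use two classical facts.

- *The Berry–Esseen inequality* (for the constant see [16]). If $w_1,\dots,w_l$ are i.i.d. with mean $0$ and variance $1$, the distribution function of $l^{-1/2}\sum w_i$ is within $\mathbf E|w_1|^3/(2\sqrt l)$ of $\Phi$.
- *Bernstein's inequality.* If $S$ is a sum of independent centered variables bounded in modulus by $a$, then $\mathbf P(S\ge t)\le\exp\{-t^2/(2\operatorname{Var}S+2at/3)\}$ for $t>0$.

Write $X_i=Q(U_i)$ with independent uniform variables $U_i$, and let $N(u)=\#\{i:U_i\le u\}$. Put
$$w(u)=q\bigl(\alpha\vee(u\wedge(1-\beta))\bigr),\qquad Z=n^{-1/2}\sum_{i=1}^nw(U_i),$$
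so that $w(U_i)=(W_i-\mathbf EW_1)/\sigma$. The function $w$ is monotone, $\int_0^1w^2=1$, and $w=q(p)$ on a set of length $\tau_p$. Hence
$$|q(p)|\le\tau_p^{-1/2},\qquad \sup|w|=\max_p|q(p)|\le\sqrt{n/r},\qquad L\le\frac{\sup|w|}{\sqrt n}\le r^{-1/2}.\tag{2.1}$$

For $A\subset\{1,\dots,n\}$ let $N_A(u)=\#\{i\in A:U_i\le u\}$ and
$$\Gamma_p(A)=\int_0^p\bigl(N_A(u)-p|A|\bigr)_+\,du+\int_p^1\bigl(p|A|-N_A(u)\bigr)_+\,du .\tag{2.2}$$
We write $\Gamma_p$ when $A$ is the whole index set.

**Lemma 2.1.** *Let $R_p=\sum|Q(U_{i:n})-Q(p)|$, the sum being over $np\wedge N(p)<i\le np\vee N(p)$. Then*
$$Y=Z+\frac{R_{1-\beta}-R_\alpha}{\sigma\sqrt n}.$$
*Under the assumption of Theorem 1.1, $R_p\le K_p\Gamma_p$ whenever $U_{np:n}\in I_p$.*

**Proof.** For either sign of $np-N(p)$,
$$\sum_{i\le np}X_{i:n}=\sum_{i\le N(p)}X_{i:n}+(np-N(p))\xi_p+R_p .$$
Subtracting the case $p=\alpha$ from the case $p=1-\beta$ gives
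$$nT_n=\sum_i W_i-k\xi_\alpha-m\xi_{1-\beta}+R_{1-\beta}-R_\alpha .$$
Since $n\mathbf EW_1=n\mu+k\xi_\alpha+m\xi_{1-\beta}$, the identity follows.

Every $U_{i:n}$ occurring in $R_p$ lies between $p$ and $U_{np:n}$. So if $U_{np:n}\in I_p$, then $R_p\le K_p\sum|U_{i:n}-p|$, with the same range of summation. This sum equals $\Gamma_p$. Indeed, the two integrands in (2.2) count the indices $i>np$ with $U_{i:n}\le u$ and the indices $i\le np$ with $U_{i:n}>u$, respectively. □

**Lemma 2.2.** *For disjoint sets, $\Gamma_p(A\cup A')\le\Gamma_p(A)+\Gamma_p(A')$. For every $A$, $\mathbf E\Gamma_p(A)\le p\wedge(1-p)\le\tau_p$.*

**Proof.** The first claim follows from $(x+y)_+\le x_++y_+$. For the second, let $l=|A|$. Since $x_+=x+(-x)_+$,
$$\Gamma_p(A)=\int_0^p(N_A(u)-lp)\,du+\int_0^1(lp-N_A(u))_+\,du .$$
The beta integral gives $\int_0^1\mathbf P(N_A(u)=j)\,du=1/(l+1)$ for $0\le j\le l$. Therefore
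$$\mathbf E\Gamma_p(A)=-\frac{lp^2}2+\frac1{l+1}\sum_{j=0}^l(lp-j)_+\le-\frac{lp^2}2+\frac{lp+(lp)^2/2}{l+1}\le p .$$
Replacing each $U_i$ by $1-U_i$ gives the bound $1-p$. □

Now split the indices into $A_1=\{1,\dots,\lfloor n/2\rfloor\}$ and its complement $A_2$. Each part has at least $n/3$ elements.

**Lemma 2.3.** *For $j=1,2$ let $D_j\ge0$ be a function of $(U_i)_{i\in A_j}$. Then for every $x$,*
$$\mathbf P(|Z-x|\le D_1+D_2)\le2\sqrt3\,L+3\,\mathbf E(D_1+D_2).$$

**Proof.** The event implies that $|Z-x|\le2D_1$ or $|Z-x|\le2D_2$. Condition on $(U_i)_{i\in A_1}$. The inequality $|Z-x|\le 2D_1$ then places $n^{-1/2}\sum_{i\in A_2}w(U_i)$ in a fixed interval of length $4D_1$. This sum has variance at least $1/3$. By the Berry–Esseen inequality at the two endpoints, the conditional probability is at most
$$4D_1\sqrt{3/(2\pi)}+\sqrt3\,L\le3D_1+\sqrt3\,L .$$
Take expectations, and argue in the same way for $D_2$. □

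## 3. Proofs

**Proof of Theorem 1.1.** The inclusion $I_p\subset(0,1)$ forces $s_p<\kappa_p$, so $\operatorname{Var}N(u)\le2\kappa_p$ for $u\in I_p$. If $U_{np:n}\notin I_p$, then $N(p-s_p/n)\ge np$ or $N(p+s_p/n)<np$. Each is a deviation from the mean by at least $s_p$. By Bernstein's inequality,
$$\mathbf P(U_{np:n}\notin I_p)\le2e^{-s_p^2/(5\kappa_p)}.\tag{3.1}$$

Outside these two events, Lemmas 2.1 and 2.2 give $|Y-Z|\le D_1+D_2$, where
$$D_j=\frac1{\sigma\sqrt n}\sum_pK_p\Gamma_p(A_j),\qquad\mathbf ED_j\le\frac1{\sigma\sqrt n}\sum_p\tau_pK_p .$$
If exactly one of $Y\le x$ and $Z\le x$ holds, then $|Z-x|\le|Y-Z|$. Thus, by Lemma 2.3,
$$|\mathbf P(Y\le x)-\mathbf P(Z\le x)|\le2\sqrt3\,L+\frac6{\sigma\sqrt n}\sum_p\tau_pK_p+2\sum_pe^{-s_p^2/(5\kappa_p)}.$$
Finally, $|\mathbf P(Z\le x)-\Phi(x)|\le L/2$ and $2\sqrt3+\frac12<4$. The bound on $L$ is in (2.1). □

**Proof of Corollary 1.1.** By the mean value theorem, $K_p(B)$ is a Lipschitz constant for $Q$ on $I_p(B)$. Insert this in (1.1), and use $s_p^2/(5\kappa_p)=c\ln\kappa_p$ and $\mathbf E|W_1-\mathbf EW_1|^3\le8\,\mathbf E|W_1|^3$. □

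**Proof of Corollary 1.2.** Use (1.1) with $I_p=I_p(3)$, so that its last term is $O(1/r)$. In case (i), $\tau_pK_p(3)/(\sigma\sqrt n)=O(\kappa_p^{-1/2})$ and $L\le r^{-1/2}$.

In case (ii), $\mathbf EW_1$ is bounded and $\xi_p=o(\tau_p^{-1/2})$. Hence $L=o(r^{-1/2})$ by (2.1), and $\tau_pK_p(3)/(\sigma\sqrt n)=O(|\xi_p|/\sqrt n)=o(\kappa_p^{-1/2})$. □

**Proof of Theorem 1.2.** Put $\eta_p(u)=\mathbf 1_{\{u\le p\}}-p$ and $M_p=N(p)-np$. Define
$$D=\frac1{2n^{3/2}}\sum_p\varepsilon_pd_pM_p^2,\qquad v=w^2-1-2\sum_p\tau_pq(p)d_p\eta_p,\qquad V=\frac1n\sum_iv(U_i),$$
$$\Lambda=\frac{\lambda_1+2\lambda_2}{\sqrt n},\qquad G^\theta(y)=G_n(y)+\tfrac12\theta\Lambda\,y\phi(y).$$
Then $G^0=G_n$ and $G^x(x)=H_n(x)$. By (2.1) and $[S]$, the numbers $b$, $\lambda_1/\sqrt n$ and $\lambda_2/\sqrt n$ are $O(r^{-1/2})$. So $G^\theta$ has a uniformly bounded derivative for $|\theta|\le x_0:=2\sqrt{\ln r}$.

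By Lemma 4.1 below, outside an event of probability $O(1/r)$ we have $\hat\sigma>0$ and, for $|x|\le x_0$,
$$Y=Z+D+O(\rho),\qquad Y-x\hat\sigma/\sigma=Z+D-xV/2-x+O(\rho).$$
Lemma 4.2 with $\theta=0$ now gives the first bound in (1.2). With $\theta=x$ it gives the second for $|x|\le x_0$. For $|x|\ge x_0$ we have $H_n(x)=\mathbf 1_{\{x>0\}}+O(1/r)$, so the second bound extends to all $x$ by monotonicity of distribution functions. □

**Proof of Corollary 1.3.** We use standard properties of regular variation [4, §1.5]. By Karamata's theorem, $F(x)\sim|x|f(x)/\gamma$ as $x\to-\infty$. Thus $|Q|$ is regularly varying at $0$ with index $-1/\gamma$, and $Q'(u)\sim|Q(u)|/(\gamma u)$. The right tail is analogous. Consequently,
$$Q'(u)\asymp|\xi_p|/\tau_p\quad\text{uniformly for }u\in[\alpha/2,2\alpha]\text{ and }u\in[1-2\beta,1-\beta/2],\tag{3.2}$$
with $p=\alpha$ and $p=1-\beta$ respectively. Also,
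$$\sigma^2=\tfrac12\mathbf E(W_1-W_2)^2\ge\tfrac12\tau_p(\xi_p-\xi_{1/2})^2 .$$
Hence $\tau_p\xi_p^2=O(\sigma^2)$, and $[S]$ follows from (3.2).

Since $\gamma<2$, Karamata's theorem gives $\sigma^2\le\mathbf EW_1^2=O(\sum_p\tau_p\xi_p^2)$. So for each $n$ the larger of the two numbers $\tau_p\xi_p^2$ is of exact order $\sigma^2$. By (3.2), $[C]$ holds with $J=(\alpha,2\alpha)$ or $J=(1-2\beta,1-\beta)$, accordingly.

On $I_p(3)$, (3.2) gives $Q(u)/\xi_p=1+O(\sqrt{\ln\kappa_p/\kappa_p})$. By the last hypothesis, the same estimate holds for $f(Q(u))/f(\xi_p)$. Hence $\omega=O(\sqrt{\ln r/r})$, and Theorem 1.2 applies. □

## 4. A Bahadur–Kiefer type representation and its expansion

We keep the assumptions of Theorem 1.2 and the notation of its proof. The approximation in Lemma 4.1 is that of [GH], and its proof uses Bahadur's grid argument [1]. Lemma 4.2 replaces their appeal to the general theorem of [2] by a direct calculation.

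Expectations of $w$, $v$ and $\eta_p$ refer to a uniform argument. By (2.1) and $[S]$,
$$d_p=O(\tau_p^{-3/2}),\quad\omega=O(1),\quad\mathbf E\eta_p^2\le\tau_p,\quad\mathbf Ev=0,\quad\sup|v|+\mathbf Ev^2=O(n/r).\tag{4.1}$$

**Lemma 4.1.** *Outside an event of probability $O(1/r)$,*
$$Y=Z+D+O(\rho),\qquad\hat\sigma/\sigma=1+V/2+O(\rho/\sqrt{\ln r}),\qquad V=O(\sqrt{\ln r/r}).$$

**Proof.** Fix $p$ and omit it from subscripts. Put $I=I_p(3)$, $s=3\sqrt{\kappa\ln\kappa}$, $\Delta=\sqrt{s\ln\kappa}$ and $\hat U=U_{np:n}$. Apply Bernstein's inequality to $N(p+j/n)-N(p)$ for the integers $|j|\le s+1$, and fill the gaps by monotonicity of $N$. Together with (3.1), this shows that with probability $1-O(1/\kappa)$,
$$\hat U\in I,\qquad N(u')-N(u)=n(u'-u)+O(\Delta)\quad\text{for all }u,u'\in I .\tag{4.2}$$
By (2.1), (4.1) and Bernstein's inequality, we also have $Z=O(\sqrt{\ln r})$ and $V=O(\sqrt{\ln r/r})$ with probability $1-O(1/r)$. We work on the intersection of these events.

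Since $N(\hat U)=np$, (4.2) gives $n(\hat U-p)=-M+O(\Delta)$ and $M=O(s)$. It also gives
$$\Gamma=\int_p^{\hat U}\bigl(N(\hat U)-N(u)\bigr)du=\frac n2(\hat U-p)^2+O\Bigl(\frac{\Delta s}n\Bigr)=\frac{M^2}{2n}+O\Bigl(\frac{\Delta s}n\Bigr).$$
The mean value theorem, applied to each term of $R$, gives $R/\sigma=(d+O(\omega\tau^{-3/2}))\Gamma$. Hence
$$\frac R{\sigma\sqrt n}=\frac{dM^2}{2n^{3/2}}+O\bigl(\kappa^{-3/2}(\Delta s+\omega s^2)\bigr)=\frac{dM^2}{2n^{3/2}}+O(\rho).$$
The first claim now follows from Lemma 2.1.

Next, $\hat\sigma^2/\sigma^2$ is the empirical variance of the values $\hat w_i=q\bigl(\hat U_\alpha\vee(U_i\wedge\hat U_{1-\beta})\bigr)$. For large $n$ the two intervals $I_p(3)$ are disjoint. Moving each Winsorizing level from $p$ to $\hat U_p$, we get for $j=1,2$
$$\frac1n\sum_i\bigl(\hat w_i^{\,j}-w(U_i)^j\bigr)=\sum_p\int_p^{\hat U_p}\frac{N_p(u)}n\,(q^j)'(u)\,du,$$
where $N_\alpha=N$ and $N_{1-\beta}=n-N$. Each range of integration has length at most $\tau s/\kappa$, and on it
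$$\frac{N_p(u)}n=\tau\bigl(1+O(s/\kappa)\bigr),\qquad q(u)=q(p)+O(\tau^{-1/2}s/\kappa),\qquad q'(u)=d+O(\omega\tau^{-3/2}).$$

For $j=1$ each integral is $O(s/\kappa)$, so $(n^{-1}\sum\hat w_i)^2=O(\ln r/r)$. For $j=2$ the integrand is $2\tau q(p)d+O(\tau^{-1}(\omega+s/\kappa))$, so the integral equals
$$-2\tau q(p)d\,\frac Mn+O\Bigl(\frac\Delta\kappa+\frac{\omega s}\kappa+\frac{s^2}{\kappa^2}\Bigr).$$
Thus $\hat\sigma^2/\sigma^2=1+V+O(\rho/\sqrt{\ln r})$, and it remains to take the square root. □

Below, $\tilde O(x)$ means $O(x(\ln r)^a)$ for some absolute constant $a$.

**Lemma 4.2.** *Uniformly in $|\theta|\le2\sqrt{\ln r}$,*
$$\sup_y|\mathbf P(Z+D-\theta V/2\le y)-G^\theta(y)|=\tilde O(1/r).$$

**Proof.** Put $\zeta=w/\sqrt n-\theta v/(2n)$ and $S=\sum_i\zeta(U_i)=Z-\theta V/2$. Let $\psi(t)=\mathbf Ee^{it(S+D)}$. The Fourier transform of $(G^\theta)'$ is
$$g(t)=e^{-t^2/2}\Bigl(1+itb+\tfrac12\theta\Lambda t^2+(it)^3\frac{\lambda_1+3\lambda_2}{6\sqrt n}\Bigr).$$
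Esseen's smoothing inequality [9, §XVI.3] bounds the supremum in the lemma by
$$\int_{-r}^r\frac{|\psi(t)-g(t)|}{|t|}\,dt+\frac8r\sup|(G^\theta)'| .\tag{4.3}$$

*The range $|t|\le\ln r$.* We expand to first order in $D$, as is usual for $U$-statistics [3]. We have $\mathbf Ew\eta_p=-\varepsilon_p\tau_pq(p)$, and hence $\mathbf Ewv=\lambda_1+2\lambda_2$. By (2.1) and (4.1), $\sup|\zeta|=O(r^{-1/2})$ and
$$n\mathbf E\zeta^2=1-\theta\Lambda+\tilde O(1/r),\qquad n\mathbf E\zeta^3=\lambda_1/\sqrt n+\tilde O(1/r),\qquad n\mathbf E\zeta^4=O(1/r).$$
Let $\chi=\mathbf Ee^{it\zeta}$. Taylor's formula for $n\ln\chi$ gives
$$\chi^n=e^{-t^2/2}\Bigl(1+\tfrac12\theta\Lambda t^2+\frac{(it)^3\lambda_1}{6\sqrt n}\Bigr)+t^2\tilde O(1/r).$$
Similarly, $\chi^{n-1}$ and $\chi^{n-2}$ equal $e^{-t^2/2}+\tilde O(r^{-1/2})$.

By independence,
$$\mathbf EM_p^2e^{itS}=n\,\mathbf E(\eta_p^2e^{it\zeta})\,\chi^{n-1}+n(n-1)(\mathbf E\eta_pe^{it\zeta})^2\chi^{n-2}.$$
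Here $n\mathbf E\eta_p^2e^{it\zeta}=np(1-p)+\tilde O(\kappa_pr^{-1/2})$. By the Cauchy–Schwarz inequality, both $\mathbf E|\eta_pv|$ and $n\mathbf E|\eta_p|\zeta^2$ are $O(\sqrt{\kappa_p/r})$, so
$$n\mathbf E\eta_pe^{it\zeta}=-it\,\varepsilon_p\sqrt n\,\tau_pq(p)+\tilde O(\sqrt{\kappa_p/r}).$$
The main term has modulus at most $|t|\sqrt{\kappa_p}$. Therefore
$$\mathbf EM_p^2e^{itS}=ne^{-t^2/2}\bigl(p(1-p)+(it)^2\tau_p^2q(p)^2\bigr)+\tilde O(\kappa_pr^{-1/2}).$$
Multiply by $\varepsilon_pd_p/(2n^{3/2})=O(\kappa_p^{-3/2})$ and sum over $p$:
$$\mathbf EDe^{itS}=e^{-t^2/2}\Bigl(b+\frac{(it)^2\lambda_2}{2\sqrt n}\Bigr)+\tilde O(1/r).$$
Since $\mathbf EM_p^4=O(\kappa_p^2)$, we have $\mathbf ED^2=O(1/r)$. It follows that
$$\psi(t)=\chi^n+it\,\mathbf EDe^{itS}+O(t^2/r)=g(t)+|t|\,\tilde O(1/r).$$

*The range $\ln r<|t|\le r$.* We condition so as to leave an i.i.d. sum, in the spirit of Bjerve [5] (see also [17]). On the interval $J$ of $[C]$ both functions $\eta_p$ are constant. By (2.1),
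$$\zeta'=\frac{q'}{\sqrt n}\Bigl(1-\frac{\theta q}{\sqrt n}\Bigr)\asymp|J|^{-3/2}n^{-1/2}\quad\text{on }J.$$
So, given $U_1\in J$, the variable $\zeta(U_1)$ has density at least $c/\ell$ on an interval of length $\ell\asymp(n|J|)^{-1/2}$. Here and below $c>0$ denotes constants independent of $n$, $t$ and $\theta$. This conditional law contains a uniform component of weight $c$, so its characteristic function satisfies
$$|\chi_J(t)|\le1-c\min(t^2\ell^2,1).$$

Condition on the set of indices with $U_i\in J$ and on the values of all the other $U_i$. This fixes $D$. The number of indices in that set is binomial with parameters $n$ and $|J|$, so
$$|\psi(t)|\le\bigl(1-|J|(1-|\chi_J(t)|)\bigr)^n\le e^{-c\min(t^2,\,r)} .$$
Thus both $\psi$ and $g$ are $O(r^{-2})$ in this range. Inserting the two estimates in (4.3) proves the lemma. □

## 5. Appendix

We show that $[C]$ cannot simply be omitted. Let $u_j=4^{-j}$ and $n_j=16^j$, and take $k=m=\lceil nu_j\rceil$ for $n_j\le n<n_{j+1}$. Define
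$$a_j=n_j^2(1+a_1+\dots+a_{j-1}),\qquad E_j=(2u_j,\ 2u_j+u_j^4).$$
Choose $Q$ with $Q(1-)=0$ and with a continuous derivative $Q'\ge1$, such that $Q'=1$ outside the intervals $E_j$ and $\int_{E_j}(Q'-1)=a_j$.

For each $B$ and all large $n$ we have $Q'=1$ on $I_p(B)$, so $f(\xi_p)=1$ and $\Psi_p(B)=0$. Hence $[A_1]$ and $[S]$ hold, as do $[A_2]$, $[A_3]$ and $[L]$ of [GH].

Now let $n=n_j$, so that $\alpha=u_j$ and $k=\sqrt n$. Up to errors $O(a_j/n^2)$, the function $Q$ equals $-a_j$ on $(3\alpha/4,2\alpha]$ and $0$ to the right of $E_j$. Since $|E_j|=n^{-2}$,
$$\sigma^2\asymp\alpha a_j^2,\qquad n\mu=-ka_j+O(a_j/n).$$

Consider the event that $N(2\alpha)=2k$, $N(3\alpha/4)<k$, and no $U_i$ lies in $E_j$. The first requirement has probability of order $k^{-1/2}$ by Stirling's formula. The other two fail with probability $O(k^{-2})$. On this event $nT_n=-ka_j+O(a_j/n)$ and $\hat\sigma\asymp\sigma$, so both $Y$ and $\sigma Y/\hat\sigma$ are $O(1/n)$.

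Since $G_n$ and $H_n$ have bounded derivatives, both suprema in (1.2) are at least $ck^{-1/2}$ along $n=n_j$. For this sequence, the bounds asserted in Theorems 1.4 and 1.6 of [GH], with their exponent $c$ equal to $1$, are $O(k^{-1}\ln k)$.
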